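\documentclass{article}
\usepackage{amsmath,amsfonts}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
\textbf{A SHORT PROOF OF THE EXISTENCE OF EXPONENTIALLY DAMPED SOLUTIONS OF
THE VLASOV-POISSON SYSTEM.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Abstract.-} Hwang and Vel\'azquez \cite{HV} proved that every small
analytic perturbation of a linearly stable homogeneous equilibrium is the
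asymptotic state of a solution of the one-dimensional periodic Vlasov-Poisson
system whose field decays exponentially. We give a short, self-contained proof
of this theorem. It rests on an exact equation for the field that contains no
derivatives and can be solved by contraction in a weighted supremum norm. The
proof gives every decay rate below the width of analyticity, and it does not
need the stability hypothesis.

\section{Introduction.}

The electric field of a collisionless plasma can decay in time although the
dynamics has no dissipation. Landau \cite{Landau} found this effect for the
Vlasov-Poisson system linearized at a Maxwellian, and Penrose \cite{Penrose}
gave a stability criterion for general homogeneous equilibria.

The first damped solutions of the nonlinear system were constructed by
Caglioti and Maffei \cite{CM}, who prescribed the behaviour of the solution at
$t=\infty$. Their asymptotic states must be flat, in the sense that their width
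of analyticity in the velocity is large compared with their size (cf. also
\cite{Gagnebin}). Hwang and Vel\'azquez \cite{HV} treated instead all states
close to a linearly stable equilibrium. The initial value problem was solved
afterwards by Mouhot and Villani \cite{MV}, with simplifications in \cite{BMM},
\cite{GNR}. Energy methods of the kind developed for that problem have since
been applied to the problem at $t=\infty$ in \cite{BCGIR}, \cite{IPWW}. These
two papers cover Gevrey data in every dimension, under the Penrose condition.
The related HMF model is studied in \cite{BCR}.

We work in the setting of \cite{HV}. With $\T=\R/2\pi\Z$, the equations for
$x\in\T$, $v\in\R$, $t\geq0$ are:
\begin{gather}
f_t+vf_x+Ef_v=0, \label{vlasov}\\
E_x=\rho\equiv\int_\R f(x,v,t)\,dv-1,\qquad \int_\T E(x,t)\,dx=0.
\label{poisson}
\end{gather}
The last condition says that $E$ has a periodic potential. Given an equilibrium
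$f_e$ with $\int f_e\,dv=1$ and a perturbation $g_\infty$, we look for a
solution such that:
\begin{equation}
f(z+vt,v,t)\to f_\infty(z,v)\equiv f_e(v)+g_\infty(z,v)\quad\text{as }
t\to\infty. \label{limit}
\end{equation}
The stability hypothesis of \cite{HV} is that the Landau function
\begin{equation}
\Phi(\eta;n)=\int_\R\frac{f_e'(v)}{v-\eta}\,dv-n^2,\qquad n\in\Z\setminus\{0\},
\label{landau}
\end{equation}
has no zeros with $\im\eta\geq0$.

The proof in \cite{HV} has two long parts. One is a pointwise analysis of the
fundamental solution of the linearized problem. The other is an expansion of
$f_\infty$ along the characteristics, in which terms carrying a factor $t$ must
be rearranged, and in which the remainders and their differences must be
estimated. Neither part is needed here. An exact identity takes the place of
the expansion, so that the nonlinear term is controlled by a single Gronwall
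estimate. The linearized problem is solved with Plancherel's theorem. Unlike
\cite{BCGIR}, \cite{IPWW}, we never estimate the solution in analytic or Gevrey
norms; a Lipschitz bound in $x$ is enough. On the other hand, our argument is
written for one dimension and relies on exponential decay, so it does not
replace those papers.

Several ingredients come from earlier work. The representation of $f$ by
characteristics issued from $t=\infty$, and the contraction of Lipschitz fields
in an exponentially weighted supremum norm, are due to \cite{CM}. From
\cite{HV} we take the idea of inverting the part that is linear in $f_e$; the
decay of the free density and the self-similar kernel $f_e(x/t)$ also appear
there. Our identity is the primitive, in physical variables, of the usual
equation for the Fourier modes of $\rho$ (cf. Section 2 of \cite{BCGIR} or of
\cite{IPWW}). Exponentially weighted integrable resolvents are used in
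\cite{BCR}, and a space-time resolvent is combined with characteristics in
\cite{HNR}. Our linear estimate is an elementary case of Wiener's lemma, and we
place the decay rate in a spectral gap, as in the Lyapunov-Perron construction
of invariant manifolds. The new point is that in this combination the estimates
close with no loss of derivatives or of powers of $t$.

We prove the following result.

\begin{theorem}
\label{intro}
Let $f_e$ and $g_\infty$ be analytic in strips of half-width $A$ and decay like
$|v|^{-\alpha}$ with $\alpha>1$. Let $g_\infty$ have zero mean in $z$, and let
$0<\beta<A$. If $g_\infty$ is sufficiently small, then
(\ref{vlasov})-(\ref{limit}) has a classical solution with:
\begin{equation*}
|E(x,t)|+|\rho(x,t)|\leq Ce^{-\beta t},\qquad t\geq0.
\end{equation*}
\end{theorem}

The precise statement is Theorem \ref{main}. It contains the main theorem of
\cite{HV} (Theorems 1 and 17 and Corollary 18 in the arXiv version), including
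the dependence of the constants on the data. No condition on (\ref{landau}) is
imposed. To our knowledge it had not been noticed that this condition can be
dropped.

Section \ref{formal} derives the equation for the field. Section \ref{hyp}
lists the hypotheses and estimates the field of the free flow. The linear
problem is solved in Section \ref{linear} and the nonlinear one in Section
\ref{nonlinear}.

\section{\label{formal}An equation for the field without derivatives: Formal
computation.}

Put $F=Ef$. Since $E$ does not depend on $v$, equation (\ref{vlasov}) reads
$f_t+vf_x=-F_v$. Fix $(x,t)$ and evaluate all functions at the point
$(x+v\tau,v,t+\tau)$. Writing $d/d\tau$ and $d/dv$ for total derivatives, we
have:
\begin{equation}
\frac{df}{d\tau}=-F_v=\tau F_x-\frac{dF}{dv}. \label{point}
\end{equation}
We integrate over $v\in\R$ and $\tau>0$. The last term drops out, and by
(\ref{limit}) the value of $f$ at $\tau=\infty$ is $f_\infty(x-vt,v)$. With the
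notation
\begin{align*}
\rho_0(x,t)&=\int_\R g_\infty(x-vt,v)\,dv,\\
(SF)(x,t)&=\int_0^\infty\!\!\int_\R\tau\,F(x+v\tau,v,t+\tau)\,dv\,d\tau,
\end{align*}
the result is:
\begin{equation}
\int_\R f\,dv-1=\rho_0-\partial_xS(Ef). \label{identity}
\end{equation}

The left side is $E_x$, so one derivative can be cancelled. Let $E_0$ be the
primitive of $\rho_0$ with zero mean in $x$, and let $P$ be the operator that
subtracts from a function its mean in $x$. Writing $f=f_e+g$ and $KE=S(Ef_e)$,
we arrive at:
\begin{equation}
E+KE=P\bigl(E_0-S(Eg)\bigr). \label{field}
\end{equation}

No derivative of $E$ or $g$ occurs in (\ref{field}). Moreover $S$ preserves
exponential decay. Indeed, if $\gamma>0$ and $w\in L^1(\R)$, then:
\begin{equation}
|F|\leq Me^{-\gamma t}w(v)\quad\Longrightarrow\quad
|SF|\leq\gamma^{-2}\|w\|_{L^1}Me^{-\gamma t}. \label{S}
\end{equation}
Thus $S(Eg)$ is a small perturbation as soon as $|g|$ is bounded by a small
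integrable function of $v$. It does not matter that $g$ oscillates and does not
tend to zero. We shall solve (\ref{field}) and then verify that its solution
satisfies (\ref{poisson}).

\section{\label{hyp}Hypotheses on $f_e$ and $g_\infty$ and decay of the free
field.}

Let $A,B,\varepsilon>0$ and $\alpha>1$, and set $w(v)=(1+|v|^\alpha)^{-1}$. The
following are the hypotheses of \cite{HV}, without the restriction
$\alpha\neq2$. Both functions are real for real arguments.

\medskip

\textbf{Assumptions (A):}
\begin{itemize}
\item $f_e$ is holomorphic for $|\im v|<A$, where $|f_e(v)|\leq Bw(v)$, and
$\int_\R f_e\,dv=1$.

\item $g_\infty$ is holomorphic for $|\im z|<A$, $|\im v|<A$, where
$|g_\infty(z,v)|\leq\varepsilon w(v)$.

\item $g_\infty$ is $2\pi$-periodic in $z$, and $\int_\T g_\infty(z,v)\,dz=0$.
\end{itemize}

We fix $\beta\in(0,A)$. Throughout, $C$ denotes constants that depend only on
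$\alpha,A,B,\beta$. A bounded shift of $v$ changes $w(v)$ by at most a bounded
factor. Hence Cauchy's inequalities give, for real $z$ and $v$:
\begin{equation}
|f_e|+|f_e'|\leq Cw(v),\qquad
|g_\infty|+|\nabla g_\infty|\leq C\varepsilon w(v). \label{cauchy}
\end{equation}
Analyticity will be used only through (\ref{cauchy}) and the next lemma.

\begin{lemma}
\label{free}
The function $\rho_0$ has zero mean in $x$, and
$|E_0|+|\rho_0|\leq C\varepsilon e^{-At}$ for $t\geq0$.
\end{lemma}

\begin{proof}
The $n$-th Fourier coefficient of $\rho_0(\cdot,t)$ is
\begin{equation*}
\frac1{2\pi}\int_\R\int_\T g_\infty(z,v)\,e^{-in(z+vt)}\,dz\,dv .
\end{equation*}
It vanishes for $n=0$. For $n\neq0$ we shift both contours by
$-ia\operatorname{sgn}n$ with $0<a<A$, and let $a\to A$. This bounds the
coefficient by $\varepsilon\|w\|_{L^1}e^{-A|n|(1+t)}$. Summation in $n$ gives
the estimate for $\rho_0$ and for $E_0$.
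\end{proof}

\section{\label{linear}Solution of the linear problem at $t=\infty$.}

For $\gamma>0$ let $\mathcal X$ be the Banach space of real continuous
functions on $\T\times[0,\infty)$ with finite norm:
\begin{equation*}
\|E\|=\sup_{x,t}e^{\gamma t}|E(x,t)|.
\end{equation*}

\begin{proposition}
\label{inverse}
Let $f_e$ satisfy Assumptions (A). There are $\gamma\in(\beta,A)$ and a linear
operator $R:\mathcal X\to\mathcal X$ such that:
\begin{equation*}
(I+K)RH=H,\qquad\|RH\|\leq C\|H\|\qquad\text{for all }H\in\mathcal X.
\end{equation*}
The operator $R$ commutes with translations in $x$ and preserves the property
of having zero mean in $x$ for all $t$.
\end{proposition}

We first write $K$ as a convolution on $\T\times\R$. Define:
\begin{equation*}
k(x,t)=e^{\gamma t}\sum_{j\in\Z}f_e\Bigl(\frac{x+2\pi j}{t}\Bigr)\ \text{ if }
t<0,\qquad k(x,t)=0\ \text{ if }t\geq0.
\end{equation*}
Unfolding the sum and substituting $(x,t)=-(v\tau,\tau)$ in the integration
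variables, we find:
\begin{equation}
(k*u)(x,t)=\int_0^\infty\!\!\int_\R\tau e^{-\gamma\tau}f_e(v)\,
u(x+v\tau,t+\tau)\,dv\,d\tau. \label{conv}
\end{equation}
Hence $e^{\gamma t}KE=k*(e^{\gamma t}E)$ for $t\geq0$, however $E$ is extended
to $t<0$. The same substitution shows that $k$ is integrable whenever $f_e$ is,
and that its Fourier transform
$\hat k(n,\omega)=\iint k\,e^{-inx-i\omega t}\,dx\,dt$ is given by:
\begin{equation}
1+\hat k(n,\omega)=D(\gamma-i\omega;n),\qquad
D(\lambda;n)\equiv1+\int_\R\frac{f_e(v)\,dv}{(\lambda-inv)^2}. \label{symbol}
\end{equation}

\begin{lemma}
\label{gap}
There is $\kappa=\kappa(\alpha,A,B,\beta)>0$ with the following property. For
each $f_e$ satisfying Assumptions (A) one can choose $\gamma\in(\beta,A)$ so
that $|D(\lambda;n)|\geq\kappa$ whenever $\re\lambda=\gamma$ and $n\in\Z$.
\end{lemma}

\begin{proof}
Consider first an arbitrary $f_e\in L^1(\R)$. Each $D(\cdot\,;n)$ is
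holomorphic for $\re\lambda>0$ and tends to $1$ as $\lambda\to+\infty$. These
functions therefore have countably many zeros altogether, and some line
$\re\lambda=\gamma\in(\beta,A)$ avoids them all. On that line $D\to1$ as
$|n|+|\lambda|\to\infty$, by (\ref{symbol}) and the Riemann-Lebesgue lemma.
Thus:
\begin{equation*}
m(f_e)\equiv\sup_{\beta<\gamma<A}\ \inf_{\re\lambda=\gamma,\ n\in\Z}
|D(\lambda;n)|>0.
\end{equation*}
Since $|\lambda-inv|\geq\beta$ on these lines, $m$ is Lipschitz continuous on
$L^1(\R)$. By (\ref{cauchy}) and the Arzel\`a-Ascoli theorem, the equilibria
allowed by Assumptions (A) lie in a compact subset of $L^1(\R)$. We take for
$\kappa$ half the minimum of $m$ on that set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inverse}]
Take $\gamma$ from Lemma \ref{gap}. Comparing the sum that defines $k$ with the
integral of $w$ gives $|k|\leq C(1+|t|)e^{-\beta|t|}$, so $k$ and $tk$ have
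$L^2$ norm at most $C$. Define a real function $r\in L^2(\T\times\R)$ by
$\hat r=\hat k/(1+\hat k)$. Then:
\begin{equation*}
|\hat r|\leq\kappa^{-1}|\hat k|,\qquad
|\partial_\omega\hat r|=\frac{|\partial_\omega\hat k|}{|1+\hat k|^2}
\leq\kappa^{-2}|\partial_\omega\hat k|.
\end{equation*}
By the Cauchy-Schwarz inequality and Plancherel's theorem:
\begin{equation*}
\|r\|_{L^1}\leq C\bigl(\|r\|_{L^2}+\|tr\|_{L^2}\bigr)
\leq C\bigl(\|k\|_{L^2}+\|tk\|_{L^2}\bigr)\leq C.
\end{equation*}
Given $H\in\mathcal X$, let $h=e^{\gamma t}H$ for $t\geq0$ and $h=0$ for $t<0$,
and set:
\begin{equation*}
RH=e^{-\gamma t}(h-r*h),\qquad t\geq0.
\end{equation*}
The function $r*h$ is continuous and bounded by $C\|H\|$. Since $r+k*r=k$, the
function $u=h-r*h$ solves $u+k*u=h$. By (\ref{conv}), for $t\geq0$ this is the
equation $(I+K)RH=H$. The last two properties hold for any convolution.
\end{proof}

\begin{remark}
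For $n<0$ and $\im\eta>0$, an integration by parts gives
$D(in\eta;n)=-n^{-2}\Phi(\eta;n)$. Also
$D(\bar\lambda;-n)=\overline{D(\lambda;n)}$ and $D(\lambda;0)=1+\lambda^{-2}$.
Under the stability hypothesis of \cite{HV}, therefore, $D$ has no zeros with
$\re\lambda>0$. Without it there may be a zero with $\re\lambda>\gamma$, and
then $I+K$ annihilates $\re e^{inx-\lambda t}\in\mathcal X$. In that case $R$
is only a right inverse, which is all that an existence proof requires.
\end{remark}

\section{\label{nonlinear}Nonlinear problem: Construction of the damped
solutions.}

\begin{theorem}
\label{main}
Let $\alpha>1$, $B>0$ and $0<\beta<A$. There are $\varepsilon_0>0$ and $C$,
depending only on $\alpha,A,B,\beta$, such that the following holds. If $f_e$,
$g_\infty$ satisfy Assumptions (A) with $\varepsilon\leq\varepsilon_0$, then
(\ref{vlasov})-(\ref{poisson}) has a solution
$f\in C^1(\T\times\R\times[0,\infty))$ which satisfies, for all $t\geq0$:
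\begin{align}
|E(x,t)|+|\rho(x,t)|&\leq C\varepsilon e^{-\beta t}, \label{decay}\\
|f(z+vt,v,t)-f_\infty(z,v)|&\leq C\varepsilon(1+t)e^{-\beta t}w(v).
\label{scatter}
\end{align}
\end{theorem}

With $\beta=A/2$, both the rate and the threshold $\varepsilon_0$ depend only
on $\alpha,A,B$, as stated in \cite{HV}. Taking $t=0$ in (\ref{scatter}) and
integrating the first equation of (\ref{poisson}) over $\T$, we also obtain:

\begin{corollary}
Under the same hypotheses, $f(\cdot,\cdot,0)=f_e+g_0$ is a $C^1$ initial datum
with $|g_0|\leq C\varepsilon w(v)$ and $\iint g_0\,dx\,dv=0$. It gives rise to
a global solution of (\ref{vlasov})-(\ref{poisson}) that satisfies
(\ref{decay}).
\end{corollary}

We fix $\gamma$ and $R$ as in Proposition \ref{inverse}. Let $\delta$ be a
number with $\varepsilon\leq\delta\leq1$, to be chosen later; the constants $C$
do not depend on it. Define:
\begin{equation*}
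[E]=\sup_{x\neq y,\ t\geq0}e^{\gamma t}\frac{|E(x,t)-E(y,t)|}{|x-y|},\qquad
\mathcal B=\{E\in\mathcal X:\ \|E\|\leq\delta,\ [E]\leq\delta\}.
\end{equation*}
The set $\mathcal B$ is closed in $\mathcal X$.

Let $E\in\mathcal B$. In the variables $Z=X-sV$ and $V$, the characteristic
$(X(s),V(s))$ of (\ref{vlasov}) that passes through $(x,v)$ at time $t$ solves:
\begin{equation}
\begin{gathered}
\dot Z=-sE(Z+sV,s),\qquad\dot V=E(Z+sV,s),\\
Z(t)=x-vt,\qquad V(t)=v.
\end{gathered}
\label{char}
\end{equation}
The right side and its Lipschitz constant in $(Z,V)$ decay exponentially in
$s$. The substitution $s=\tan\theta$ therefore turns (\ref{char}) into a system
on the compact interval $[0,\pi/2]$ whose right side, extended by zero at
$\theta=\pi/2$, is continuous, bounded and uniformly Lipschitz in $(Z,V)$. By
the standard theorems on dependence on initial data, the limits
$(Z_\infty,V_\infty)$ at $s=\infty$ exist and are continuous in $(x,v,t)$, and
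they are $C^1$ if $E_x$ is continuous. We set:
\begin{equation*}
f^E(x,v,t)=f_\infty(Z_\infty,V_\infty),\qquad g^E=f^E-f_e(v).
\end{equation*}
The function $f^E$ is $2\pi$-periodic in $x$ and constant along
characteristics. If $E_x$ is continuous, it is thus a $C^1$ solution of
(\ref{vlasov}).

\begin{lemma}
\label{transport}
For $E,E_1,E_2\in\mathcal B$ we have:
\begin{gather}
|f^E(x,v,t)-f_\infty(x-vt,v)|\leq C\delta(1+t)e^{-\gamma t}w(v),\qquad
|g^E|\leq C\delta w(v), \label{size}\\
|g^{E_1}(x_1,v,t)-g^{E_2}(x_2,v,t)|\leq
C\bigl(\|E_1-E_2\|+\delta|x_1-x_2|\bigr)w(v). \label{lip}
\end{gather}
\end{lemma}

\begin{proof}
Integration of (\ref{char}) gives
\begin{equation*}
|Z_\infty-(x-vt)|+|V_\infty-v|\leq C\delta(1+t)e^{-\gamma t}.
\end{equation*}
In particular $w$ is comparable to $w(v)$ between $v$ and $V_\infty$. Then
(\ref{size}) follows from (\ref{cauchy}), the mean value theorem and
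$\varepsilon\leq\delta$.

Now let $(Z_i,V_i)$ solve (\ref{char}) with $E_i$ and $x_i$, and put
$\Delta=|Z_1-Z_2|+|V_1-V_2|$. Then $\Delta(t)=|x_1-x_2|$ and:
\begin{equation}
|\dot V_1-\dot V_2|\leq e^{-\gamma s}
\bigl(\|E_1-E_2\|+\delta(1+s)\Delta(s)\bigr). \label{dV}
\end{equation}
Since $\dot Z_i=-s\dot V_i$ and $\int_0^\infty(1+s)^2e^{-\gamma s}ds\leq C$,
Gronwall's lemma yields $\Delta(s)\leq C(\|E_1-E_2\|+|x_1-x_2|)$ for all
$s\geq t$. Inserting this in (\ref{dV}) and integrating, we get:
\begin{equation*}
|V_{1,\infty}-V_{2,\infty}|\leq C\bigl(\|E_1-E_2\|+\delta|x_1-x_2|\bigr).
\end{equation*}
By (\ref{cauchy}), the left side of (\ref{lip}) is at most
$C\bigl(|V_{1,\infty}-V_{2,\infty}|+\varepsilon\Delta(\infty)\bigr)w(v)$. As
$\varepsilon\leq\delta\leq1$, this proves (\ref{lip}).
\end{proof}

Next we justify the computation of Section \ref{formal}.

\begin{lemma}
\label{density}
For every $E\in\mathcal B$ the function $S(Ef^E)$ is continuously
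differentiable in $x$, and (\ref{identity}) holds with $f=f^E$.
\end{lemma}

\begin{proof}
Suppose first that $E_x$ is continuous, so that (\ref{point}) holds. By Lemma
\ref{transport} we have $|f|+|f_x|\leq Cw(v)$, and hence
$|F|+|F_x|\leq Ce^{-\gamma t}w(v)$. Integrate (\ref{point}) over $|v|\leq M$
and $0\leq\tau\leq T$. The term $dF/dv$ contributes $O(w(M))$. We let
$M\to\infty$ and then $T\to\infty$. Dominated convergence and (\ref{size})
give:
\begin{equation*}
\int_\R f_\infty(x-vt,v)\,dv-\int_\R f(x,v,t)\,dv=S(F_x)=\partial_xSF.
\end{equation*}
This is (\ref{identity}).

For general $E\in\mathcal B$, mollification in $x$ gives fields
$E_j\in\mathcal B$ with continuous $x$-derivative and $\|E_j-E\|\to0$. By
(\ref{lip}) and (\ref{S}), $\int f^{E_j}dv\to\int f^Edv$ and
$S(E_jf^{E_j})\to S(Ef^E)$ uniformly. Hence (\ref{identity}) passes to the
limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
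For $E\in\mathcal B$ define:
\begin{equation*}
N(E)=S(Eg^E),\qquad\mathcal T(E)=RP\bigl(E_0-N(E)\bigr).
\end{equation*}
The function $N(E)$ is continuous by dominated convergence. We write
$E_1g^{E_1}-E_2g^{E_2}=(E_1-E_2)g^{E_1}+E_2(g^{E_1}-g^{E_2})$, with index $i$
evaluated at $x_i$, and apply (\ref{size}), (\ref{lip}) and (\ref{S}). This
gives:
\begin{equation*}
|N(E_1)(x_1,t)-N(E_2)(x_2,t)|\leq
C\delta e^{-\gamma t}\bigl(\|E_1-E_2\|+\delta|x_1-x_2|\bigr).
\end{equation*}
The choice $x_1=x_2$ gives $\|N(E_1)-N(E_2)\|\leq C\delta\|E_1-E_2\|$, and so
$\|N(E)\|\leq C\delta^2$, because $N(0)=0$. The choice $E_1=E_2$ gives
$[N(E)]\leq C\delta^2$. By Lemma \ref{free}, $\|E_0\|+[E_0]\leq C\varepsilon$.
The operator $RP$ is bounded on $\mathcal X$ and commutes with translations in
$x$, so it is also bounded for the seminorm $[\,\cdot\,]$. Hence there is
$C_1=C_1(\alpha,A,B,\beta)\geq1$ such that:
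\begin{equation*}
\|\mathcal T(E)\|+[\mathcal T(E)]\leq C_1(\varepsilon+\delta^2),\qquad
\|\mathcal T(E_1)-\mathcal T(E_2)\|\leq C_1\delta\|E_1-E_2\|.
\end{equation*}
Take $\delta=2C_1\varepsilon$ and $\varepsilon_0=1/(4C_1^2)$. Then
$\varepsilon\leq\delta\leq1$ and $C_1\delta\leq1/2$, so $\mathcal T$ is a
contraction of $\mathcal B$ into itself. Let $E$ be its fixed point, and let
$f=f^E$.

By Proposition \ref{inverse}, $E$ has zero mean in $x$ and solves (\ref{field})
with $g=g^E$. Since $KE+N(E)=S(Ef)$, this means that $E$ differs from
$E_0-S(Ef)$ by a function of $t$ alone. Lemma \ref{density} now shows that
$E_x$ exists, is continuous and equals $\int f\,dv-1$. Thus (\ref{poisson})
holds, and $f$ is a $C^1$ solution of (\ref{vlasov}). Finally, since
$\gamma>\beta$ and $\delta=2C_1\varepsilon$, estimate (\ref{decay}) follows
from $E\in\mathcal B$, and (\ref{scatter}) follows from (\ref{size}).
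\end{proof}

\end{document}
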